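\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Ga}{\mathbb G_{\mathrm a}}
\newcommand{\calO}{\mathcal O}
\newcommand{\ol}{\overline}
\newcommand{\Qbar}{\ol{\Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

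\begin{document}

\title{Perfect powers in Somos sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A non-degenerate binary linear recurrence contains only finitely many
perfect powers (Peth\H{o} 1982, Shorey and Stewart 1983). For the
bilinear recurrences of Somos, finiteness results have been confined to
the cases governed by an elliptic curve. The Somos-6 sequence
$1,1,1,1,1,1,3,5,9,23,75,\ldots$ is governed by an abelian surface.

A proof of Vojta's height inequality with truncated counting functions
has just been announced. We take that inequality as our input, and
apply it to integral points on a $\Gm$-torsor over a commutative
algebraic group, constructed from the sequence.

It follows that, for each integer~$c$, only finitely many terms of the
Somos-6 sequence differ by $c$ from a perfect power. For $c\neq0$ the
same holds for every integer sequence of finite rank with quadratic
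exponential growth. For $c=0$ we show that a sequence of finite rank has
infinitely many perfect powers only for an algebraic reason.

\noindent Keywords: Somos sequences, perfect powers, theta functions,
torsors, integral points.\\
2020 Mathematics Subject Classification: 11B37, 11D61, 11J97, 14G05.
\end{abstract}

\tableofcontents

\section{Introduction}

Peth\H{o}~\cite{Pet} and Shorey and Stewart~\cite{SS} showed that a
non-degenerate binary linear recurrence contains only finitely many
perfect powers. For linear recurrences of higher order we refer
to~\cite{CZ}, and to Zannier's proof~\cite{Zan} of Pisot's $d$th root
conjecture.

The bilinear analogues of linear recurrences are the Somos recurrences
\begin{equation}\label{eq:somos}
x_nx_{n+k}=\sum_{1\leq j\leq k/2}\alpha_j\,x_{n+j}x_{n+k-j}\,.
\end{equation}
When the $\alpha_j$ and $x_0,\ldots,x_{k-1}$ are all~$1$, the solution
is called the Somos-$k$ sequence. For $k\leq7$ its terms are integers;
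see~\cite{Gale} for the history and~\cite{FZ} for the explanation.

For $k=4$ and $k=5$ the terms are essentially denominators of points on
an elliptic curve (\cite{Ho4}, \cite{Ho5}). Everest, Reynolds and
Stevens~\cite{ERS} deduced from Faltings's theorem that such
denominators include only finitely many powers with a given exponent.
For $k=6$, Fedorov and Hone~\cite{FH} found that the elliptic curve has
to be replaced by an abelian surface. To our knowledge it has been open
whether the Somos-6 sequence contains infinitely many squares. The same
goes for the numbers $x_n+1$, already for $k=4$: their prime factors do
not correspond to any divisor on the elliptic curve.

We answer both questions. Our main result, Theorem~\ref{thm:main},
concerns sequences of \emph{finite rank}, a class containing all nowhere
vanishing solutions of~(\ref{eq:somos}) with $4\leq k\leq6$. It says
that $x_n+c$, for $c\neq0$, is squarefree up to a factor~$e^{o(n^2)}$,
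and it describes the multiplicities of the primes in $x_n$ itself. For
comparison, the $abc$ inequality bounds the radical of a value
$\phi(x)$ of a squarefree polynomial of degree $d$ from below by
$|x|^{d-1-\eps}$ (see~\cite{Gra}), which is empty for $d=1$. Along Somos
sequences we obtain~$|x|^{d-\eps}$.

The proof has one very deep input: Vojta's inequality with truncated
counting functions, conjectured in~\cite{Voj} and proved in the
preprint~\cite{OAI} of December 2026. The case that we use is stated as
Theorem~\ref{thm:vojta}. We have not checked its proof, and all our
finiteness statements depend on it. It is used only in
Section~\ref{sec:truncation}.

Section~\ref{sec:rank} introduces the sequences, and
Section~\ref{sec:groups} attaches to them an algebraic group, a point and
a divisor. Section~\ref{sec:main} realises the terms as the values of a
function at integral points of a $\Gm$-torsor, and derives the main
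result from a height estimate that is proved in
Section~\ref{sec:truncation}. Section~\ref{sec:example} treats the
Somos-6 sequence, and Section~\ref{sec:remarks} says what we do not
prove.

The notion of finite rank is taken from work of Bykovskii~\cite{Byk} and
Ustinov~\cite{Ust}. Gaining a dimension by passing from a group variety
to the integral points of a $\Gm$-torsor over it is a technique of
Edixhoven and Lido~\cite{EL}. The use of Vojta's inequality on a blow up
to make exceptional divisors negligible follows Silverman~\cite{Sil}.

\section{Sequences of finite rank}\label{sec:rank}

Let $x=(x_n)_{n\in\Z}$ be a sequence of non-zero rational numbers. We say
that $x$ has \emph{finite rank} if, for $e=0$ and for $e=1$, the matrix
\begin{equation}\label{eq:rank}
\left(x_{n+j+e}\,x_{n-j}\right)_{n,j\in\Z}
\end{equation}
has finite rank. This property is stable under termwise products. It
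also passes to the subsequences $(x_{kn+r})_n$, with $k\geq1$, because
their two matrices are submatrices of those of~$x$.

The main examples come from theta functions. Let $J=\C^g/\Lambda$ be a
complex abelian variety and $\theta$ a holomorphic theta function
for~$\Lambda$, with divisor $\Theta$ on~$J$. Suppose that
\begin{equation}\label{eq:theta}
x_n=\exp(an^2+bn+c)\,\theta(z+nw)
\end{equation}
with $a,b,c$ in $\C$ and $z,w$ in~$\C^g$. For each $u'$, the function
$u\mapsto\theta(u+u')\theta(u-u')$ has the same factor of automorphy
as~$\theta^2$, and such functions form a finite dimensional space. Taking
$u=z+(n+e/2)w$ and $u'=(j+e/2)w$, we see that~(\ref{eq:rank}) has rank at
most $h^0(J,\calO(2\Theta))$.

For $k=4$, $5$ and~$6$, the solution of~(\ref{eq:somos}) with generic
coefficients and initial values has the form~(\ref{eq:theta}), with
$g\leq2$ and $\Theta$ a principal polarisation, up to a factor of
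period~$2$ when $k=5$ (\cite{Ho4}, \cite{Ho5}, \cite{FH}). The minors
of~(\ref{eq:rank}) are rational functions of the coefficients and initial
values, regular wherever no term vanishes. So the large minors vanish
identically, and for these $k$ every solution in $\Q^\times$ has finite
rank.

\begin{Lemma}\label{lem:growth}
Let $4\leq k\leq6$, let the $\alpha_j$ be positive integers, and let $x$
be the solution of~(\ref{eq:somos}) with $x_0=\cdots=x_{k-1}=1$. Then
the $x_n$ are positive integers, and $\log x_n\gg n^2$ as $n\to\infty$.
\end{Lemma}
\begin{proof}
Positivity is clear, and integrality is the Laurent
phenomenon~\cite{FZ}. Put $\delta_n=\log(x_{n+1}/x_n)$. The term $j=1$
of~(\ref{eq:somos}) gives $\delta_{n+k-1}\geq\delta_n$, hence
$\delta_n\geq0$ for $n\geq0$. The inequality of arithmetic and geometric
means for the terms $j=1$ and $j=2$ gives
\[
(\delta_{n+k-1}-\delta_n)+\tfrac12(\delta_{n+k-2}-\delta_{n+1})\geq\log2\,.
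\]
Summing over $0\leq n<N$ yields
$\frac32\log(x_{N+k-1}/x_N)\geq N\log2$, and the claim follows.
\end{proof}

\section{From sequences to algebraic groups}\label{sec:groups}

Let $x$ be of finite rank. We do not assume a formula
like~(\ref{eq:theta}), because for special initial values the abelian
variety can degenerate. Let $\sigma$ be the shift on sequences,
$(\sigma u)_n=u_{n+1}$. We define sequences $f$, $A_j$ and~$B_j$ by
\[
f_n=\frac{x_{n+1}x_{n-1}}{x_n^2}\,,\qquad
(A_j)_n=\frac{x_{n+j}x_{n-j}}{x_n^2}\,,\qquad
(B_j)_n=\frac{x_{n+j+1}x_{n-j}}{x_nx_{n+1}}\,.
\]
Let $R\subset\Q^\Z$ be the $\Q$-algebra generated by the
$(\sigma^jf)^{\pm1}$, for $j\in\Z$. A monomial $\prod_ix_{n+i}^{a_i}$
with $\sum a_i=\sum ia_i=0$ is a unit of~$R$; in particular, the $A_j$
and $B_j$ are units. Direct computation gives
\begin{equation}\label{eq:identities}
\sigma^jf=\frac{f\cdot B_j\cdot\sigma^{-1}B_{j-1}}{A_j^2}\quad(j\in\Z)\,,
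\qquad
A_j=\prod_{|i|<j}(\sigma^if)^{\,j-|i|}\quad(j\geq1)\,.
\end{equation}
As $x$ has finite rank, the $A_j$ and the $B_j$ span finite dimensional
spaces. So there is a finite dimensional $W\subset R$, containing
all~$A_j$, such that every $\sigma^jf$ is a quotient of two elements of
$W\cap R^\times$. Therefore $R$ is a localisation of the reduced finitely
generated algebra~$\Q[W]$.

We call $x$ \emph{irreducible} if $R$ is a domain.

\begin{Lemma}\label{lem:irreducible}
There is a $k\geq1$ such that all subsequences $(x_{kn+r})_n$ are
irreducible.
\end{Lemma}
\begin{proof}
Evaluation at $n$ is a $\Q$-point $y_n$ of $\Spec R$. These points are
dense, and $\sigma$ induces an automorphism sending $y_n$ to~$y_{n+1}$.
The regular locus is open, dense and stable under this automorphism, so
it contains all~$y_n$. Hence each $y_n$ lies on just one irreducible
component, and the components are permuted cyclically. Let $k$ be their
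number. The $y_{kn+r}$ are dense in one component, so the restrictions of
the elements of $R$ to $k\Z+r$ form a domain. The ring attached to
$(x_{kn+r})_n$ is contained in this domain, as it is generated by
restrictions of shifts of~$A_k^{\pm1}$.
\end{proof}

For the rest of this section $x$ is irreducible. We call a sequence of
points $z_n$ of a variety, defined for large~$n$, \emph{generic} if each
proper closed subset contains $z_n$ for only finitely many $n\geq0$. We
will use the theorem of Bell, Ghioca and Tucker~\cite{BGT}: if $\Phi$ is
an automorphism of a complex quasi-projective variety and a closed subset
contains $\Phi^n(z)$ for infinitely many $n\geq0$, then it does so for
all $n$ in an infinite arithmetic progression.

\begin{Proposition}\label{prop:group}
There are a connected commutative algebraic group $G$ over~$\Qbar$, a
point $P\in G(\Qbar)$, and an identification of $\Qbar(G)$ with the
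fraction field of $\Qbar\otimes R$, with the following properties. The
shift $\sigma$ is the pullback $\tau$ by the translation by~$P$. The
sequence $(nP)_n$ is generic. For all large~$n$, every $u\in R$ is regular
at~$nP$, with value~$u_n$.
\end{Proposition}
\begin{proof}
Let $Y=\Spec\Q[W]$. It is integral and its rational points $y_n$ are
dense, so it is geometrically integral. The shift gives a birational
self-map $\varphi$ of~$Y$. The rings $R$ and $\Q[W]$ have the same local
ring at~$y_n$, so $\varphi^j$ is regular at~$y_n$, with value~$y_{n+j}$. A
$\varphi$-invariant element of $\C(Y)$ is regular at some~$y_n$, hence at
all of them with the same value, hence it is constant.

The elements of a basis of $W$ are Laurent polynomials in finitely many
$\sigma^if$. Their images under $\sigma^j$ are therefore quotients of
polynomials in $W$ whose degrees are bounded independently of~$j$. So the
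degrees of the $\varphi^j$ are bounded. By Weil's regularisation theorem
(\cite{Weil}, see~\cite[Section~2]{Can}), there is a variety birational
to $Y_\C$ on which $\varphi$ belongs to an algebraic group that acts
regularly and faithfully. Let $G$ be the Zariski closure of $\varphi^\Z$
in that group, and write $P$ for $\varphi$ viewed in~$G$. As there are no
non-constant invariant rational functions, $G$ has a dense open orbit, by
Rosenlicht's theorem~\cite{Ros}. Since $G$ is commutative and acts
faithfully, this orbit is isomorphic to~$G$. So $G$ is connected, and we
have a birational map $\psi$ from $Y_\C$ to $G$ that transforms $\varphi$
into the translation by~$P$.

These data are defined over a finitely generated $\Qbar$-algebra. After a
general specialisation they are defined over~$\Qbar$. The group $\Z P$ is
still dense, again because invariant functions are constant. As $G$ is
connected, the $nP$ with $n$ in any infinite arithmetic progression are
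dense. By~\cite{BGT}, $(nP)_n$ is generic.

Let $U\subset Y_{\Qbar}$ be a dense open on which $\psi$ is an open
immersion. We choose $m$ with $y_m\in U$, and translate $\psi$ so that
$\psi(y_m)=mP$. For all large $n$ we have $nP\in\psi(U)$. Evaluating
$\varphi^{n-m}$ at $y_m$ then gives $y_n=\psi^{-1}(nP)$, which proves the
last claim.
\end{proof}

The group $G$ is an extension of an abelian variety $A$ by
$L=\Ga^a\times\Gm^b$. We let $\ol G=G\times^L(\PP^1)^{a+b}$ be Serre's
compactification~\cite{Ser}, with its projection $q\colon\ol G\to A$. It
is smooth and projective, and $G$ acts on it. Let $\partial$ be the
reduced divisor $\ol G\setminus G$. Its components are fixed by~$\tau$.
The other prime divisors are permuted freely by~$\tau^\Z$, because
$k\Z P$ is dense for all $k\neq0$.

We note that the translates of a $g\in\calO(G)$ span a finite dimensional
space, since $\calO(G\times G)=\calO(G)\otimes\calO(G)$. Hence
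$(g(nP))_n$ is a linear recurrence sequence.

\begin{Proposition}\label{prop:divisor}
There is an effective divisor $D$ on~$\ol G$, with no component
in~$\partial$, such that
\[
\divisor(f)=\tau D-2D+\tau^{-1}D\,.
\]
\end{Proposition}
\begin{proof}
The $A_j$ lie in a finite dimensional space of rational functions
on~$\ol G$. So their polar divisors are bounded by one fixed divisor, and
their zero divisors have bounded degree.

For a component $\Gamma$ of~$\partial$, (\ref{eq:identities}) gives
$\ord_\Gamma A_j=j^2\ord_\Gamma f$. Hence $\ord_\Gamma f=0$. Now let
$\Gamma$ be any other prime divisor, and write the part of $\divisor(f)$
supported on its orbit as $c(\tau)\Gamma$, with
$c(\tau)=\sum_{|l|\leq m}c_l\tau^l$. For $m\leq i\leq j-m$, the
multiplicity of $\tau^i\Gamma$ in $\divisor(A_j)$ is
\[
\sum_lc_l(j-i+l)=(j-i)\,c(1)+c'(1)\,.
\]
The number of components of $\divisor(A_j)$ is bounded, so
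$c(1)=c'(1)=0$. Therefore $\tau-2+\tau^{-1}$ divides $c$ in
$\Z[\tau^{\pm1}]$. This gives a divisor $D$ as required, except for
effectivity. We have $\divisor(A_j)=\tau^jD-2D+\tau^{-j}D$. If $\Gamma$
had a negative multiplicity in~$D$, then $\tau^j\Gamma$ would be a pole of
$A_j$ for all large~$j$, contradicting the bound on the polar divisors.
\end{proof}

All heights below are absolute logarithmic Weil heights, and all
estimates are for $n\to+\infty$.

\begin{Lemma}\label{lem:heights}
For each divisor $E$ on $\ol G$ there is a real number $\rho(E)$ such that
\[
h_E(nP)=\rho(E)n^2+O(n)\,.
\]
If $E$ is supported on~$\partial$, then $\rho(E)=0$. If $E$ is effective,
then $\rho(E)\geq0$, with equality if and only if $E|_G$ is the divisor of
an element of~$\calO(G)$.
\end{Lemma}
\begin{proof}
For $E$ supported on $\partial$ we have $\tau E=E$. So $h_E(y+P)-h_E(y)$
is bounded, and $h_E(nP)=O(n)$. The $L$-torsor $G\to A$ is locally trivial
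for the Zariski topology and $\Pic(L)=0$, so $\Pic(A)\to\Pic(G)$ is
surjective. Hence any $E$ is linearly equivalent to $q^*M$ plus a divisor
supported on~$\partial$, for some divisor $M$ on~$A$. The first claim
follows, with $\rho(E)$ the value at $q(P)$ of the quadratic part of the
N\'eron--Tate height of~$M$.

Let $E$ be effective. The direct image of $\calO_G$ on $A$ is a union of
iterated extensions of the line bundles $N_\chi$ attached to the
characters of~$\Gm^b$, and these become trivial on~$G$. As $q^*\calO(M)$
has a non-zero section over~$G$, some $\calO(M)\otimes N_\chi$ has a
non-zero section over~$A$. So we may take $M$ effective. If $M=0$, then
$\rho(E)=0$ and $E|_G$ is principal. Otherwise $M$ is the pullback of an
ample divisor on a non-zero quotient of~$A$. The image of $P$ in that
quotient has infinite order, so $\rho(E)>0$. Finally, if $E|_G$ is
principal then we can take $M=0$.
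\end{proof}

\section{Integral points, radicals and perfect powers}\label{sec:main}

We keep $x$, $G$, $P$ and $D$ as in Section~\ref{sec:groups}, with $x$
irreducible. The generators of $\calO(D)$ form a $\Gm$-torsor
over~$\ol G$. Let $T$ be its restriction to~$G$, and let
$\pi\colon\ol T\to\ol G$ be its completion to a $\PP^1$-bundle. We define a
regular function $\xi$ on $T$ by $1=\xi(t)\,t$, where $1$ is the canonical
section of~$\calO(D)$. Locally on~$\ol G$ we have
\begin{equation}\label{eq:xi}
\xi=as\,,
\end{equation}
with $a$ an equation of $D$ and $s$ a coordinate on the fibres. We write
$T_0$ and $T_\infty$ for the disjoint sections $s=0$ and $s=\infty$.

We fix $n_1\geq0$ such that for $n\geq n_1$ the last claim of
Proposition~\ref{prop:group} holds and $nP$ is not on~$D$. For such $n$ we
let $t_n\in T$ be the unique point over $nP$ with
\[
\xi(t_n)=x_n\,.
\]
Let $K$ be a number field over which all this, and each component of~$D$,
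is defined. Let $S$ be a finite set of prime numbers containing those that
ramify in~$K$, and let $\calO_S$ be $\calO_K$ with the primes in $S$
inverted. We take $S$ so large that $G$, $\ol G$, the action, the point
$P\in G$, the components of~$D$, and the equality in
Proposition~\ref{prop:divisor} all spread out over~$\calO_S$, and that
$t_{n_1}$ and $t_{n_1+1}$ are in~$T(\calO_S)$. Both $K$ and $S$ may be
enlarged at will.

\begin{Proposition}\label{prop:integral}
For all $n\geq n_1$ we have $t_n\in T(\calO_S)$. Equivalently, $x_n$
generates the ideal $(nP)^*\calO(-D)$ of~$\calO_S$. Moreover,
$h(x_n)=O(n^2)$.
\end{Proposition}
\begin{proof}
Let $I_n$ be that ideal. By Proposition~\ref{prop:divisor}, $f_n$
generates $I_{n+1}I_{n-1}I_n^{-2}$, and the first claim follows by
induction.

Let $v$ be any place of $K$ and $\lambda_v$ a local height for~$D$. By
Proposition~\ref{prop:divisor} again, the sequence
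$\log|x_n|_v+\lambda_v(nP)$ has bounded second differences, so it
is~$O(n^2)$. As $\lambda_v$ is bounded below and $x_n$ is in~$\calO_S$, we
get $h(x_n)=O(n^2)$.
\end{proof}

\begin{Proposition}\label{prop:generic}
Either $(t_n)_n$ is generic in~$T$, or $h(x_n)=O(n)$.
\end{Proposition}
\begin{proof}
Let $T_2$ be the variety of triples $(y,t,t')$ with $y\in G$, with $t\in T$
over $y$ and $t'\in T$ over $y+P$. The function $f(y+P)\xi(t')^2/\xi(t)$ on
$T_2$ has as divisor the pullback of~$\tau^2D$. So it equals $\xi(t'')$ for
a unique morphism $t''\colon T_2\to T$ lying over $y+2P$. The map
$\Phi(y,t,t')=(y+P,t',t'')$ is an automorphism of~$T_2$; its inverse is
constructed in the same way. It sends $z_n:=(nP,t_n,t_{n+1})$
to~$z_{n+1}$. Writing $\xi$ also for the function $\xi(t)$ on~$T_2$, we
have, by~(\ref{eq:identities}),
\begin{equation}\label{eq:second_difference}
(\xi\circ\Phi^k)\cdot(\xi\circ\Phi^{-k})=A_k\,\xi^2\qquad(k\geq1)\,.
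\end{equation}

Suppose that a proper closed subset of $T$ contains $t_n$ for infinitely
many~$n$. By~\cite{BGT} it does so for all $n$ in an infinite arithmetic
progression. Among such progressions we choose one, with difference~$k$,
for which the closure $Z$ of the corresponding $z_n$ is minimal. Then
$\Phi^k(Z)=Z$, and $Z$ is irreducible, by~\cite{BGT} applied to its
components. The map $Z\to G$ is dominant, and the image of $Z$ in $T$ has
the same dimension as~$G$. So $\xi|_Z$ is a non-zero element of the
algebraic closure $F$ of $\Qbar(G)$ in~$\Qbar(Z)$.

The field $F$ has some finite degree $m$ over $\Qbar(G)$ and is stable
under~$\Phi^k$. Let $g\in\Qbar(G)$ be the norm of~$\xi|_Z$.
Then~(\ref{eq:second_difference}) gives
$\tau^kg\cdot\tau^{-k}g=A_k^m\,g^2$. So $\tau^k-2+\tau^{-k}$ annihilates the
divisor $\divisor(g)-mD$ on~$G$, which is therefore zero. Hence $g$ is
in~$\calO(G)$, and the linear recurrence sequence $g(nP)$ has
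height~$O(n)$. The numbers $u_n=x_n^m/g(nP)$ satisfy $u_{n+k}u_{n-k}=u_n^2$
for all large~$n$, so they too have height~$O(n)$. We conclude that
$h(x_n)=O(n)$.
\end{proof}

For an effective divisor $E$ on a smooth projective variety over~$K$, and a
$K$-point $z$ outside~$E$, we let $i_v(E,z)$ be their intersection
multiplicity at a prime $v$ of~$\calO_S$, on some fixed model. We put
\[
N(E,z)=\sum_vi_v(E,z)\frac{\log\mathrm Nv}{[K:\Q]}\,,\qquad
N^1(E,z)=\sum_v\min(1,i_v(E,z))\frac{\log\mathrm Nv}{[K:\Q]}\,.
\]
Up to bounded functions these do not depend on the model, and
\begin{equation}\label{eq:trivial_bounds}
N^1(E,z)\leq N(E,z)\leq h_E(z)+O(1)\,.
\end{equation}
The next theorem says that at our points both inequalities are nearly
equalities. We postpone its proof to Section~\ref{sec:truncation}.

\begin{Theorem}\label{thm:truncation}
Let $(X,X^\circ,z_n)$ be $(\ol G,G,nP)$, or, if $(t_n)_n$ is generic,
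$(\ol T,T,t_n)$. Let $E$ be a reduced divisor on $X$ all of whose components
meet~$X^\circ$. Then
\[
N^1(E,z_n)=h_E(z_n)+o(n^2)\,.
\]
\end{Theorem}

We can now state the main result. The radical $\rad(m)$ of a non-zero
integer $m$ is the product of the primes that divide it. A perfect power is
an integer $y^d$ with $y\in\Z$ and $d\geq2$.

\begin{Theorem}\label{thm:main}
Let $x$ be a sequence of finite rank, with $x_n\in\Z$ for all $n\geq0$.
\begin{enumerate}
\item Let $\phi\in\Z[X]$ be a polynomial without multiple roots, with
$\phi(0)\neq0$. Then, for the $n$ with $\phi(x_n)\neq0$,
\[
\log\rad(\phi(x_n))=\log|\phi(x_n)|+o(n^2)\,.
\]
\item Suppose that $x$ is irreducible. There are a finite set of primes $S$
and real numbers $\lambda_1,\lambda_2,\ldots\geq0$, almost all zero, such
that, for every $e\geq1$,
\[
\sum_{v_p(x_n)=e}\log p=\lambda_en^2+o(n^2)\,,\qquad
\sum_{p\notin S}v_p(x_n)\log p=\Bigl(\sum_jj\lambda_j\Bigr)n^2+o(n^2)\,.
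\]
Explicitly, $\lambda_e$ is the sum of the $\rho(\Gamma)$ over the components
$\Gamma$ of multiplicity $e$ of~$D$.
\item Suppose that $x$ is irreducible, and that $x_n$ is a perfect power for
infinitely many $n\geq0$. Then there are an integer $d\geq2$, a linear
recurrence sequence $(\ell_n)_n$ in a number field~$K$, and a finite set of
primes~$S$, such that, for \emph{all} large~$n$, we have $\ell_n\neq0$ and
$x_n/\ell_n$ generates the $d$th power of an ideal of~$\calO_S$.
\end{enumerate}
\end{Theorem}
\begin{proof}
We start with part~1. By Lemma~\ref{lem:irreducible} we may assume that $x$
is irreducible. If $h(x_n)=O(n)$ there is nothing to prove, so by
Proposition~\ref{prop:generic} we may assume that $(t_n)_n$ is generic. We
let $K$ contain the roots of~$\phi$. For each root~$\alpha$ we have
$\alpha\neq0$, so~(\ref{eq:xi}) shows that the zero divisor $E_\alpha$ of
$\xi-\alpha$ on $\ol T$ is the section $s^{-1}=a/\alpha$ of~$\pi$, and that
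its polar divisor is~$T_\infty$. These sections are distinct and meet~$T$.
So $E=\sum_\alpha E_\alpha$ is reduced, and linearly equivalent to
$\deg(\phi)T_\infty$.

As $1$ and $\xi$ are sections of $\calO(T_\infty)$, we have
$\log|x_n|=h(\xi(t_n))\leq h_{T_\infty}(t_n)+O(1)$. We enlarge $S$ so that the
roots and the leading coefficient of $\phi$ are units of~$\calO_S$. As $t_n$
is in $T(\calO_S)$, it meets $E$ only at primes dividing $\phi(x_n)$.
Theorem~\ref{thm:truncation} now gives
\[
\log|\phi(x_n)|\leq h_E(t_n)+O(1)\leq N^1(E,t_n)+o(n^2)
\leq\log\rad(\phi(x_n))+o(n^2)\,.
\]
The opposite inequality is trivial.

For part~2, we write $D=\sum_ie_iD_i$ with distinct prime divisors~$D_i$, and
put $E=\sum_iD_i$. Theorem~\ref{thm:truncation} and~(\ref{eq:trivial_bounds})
give
\[
N(E,nP)-N^1(E,nP)=o(n^2)\,,\qquad
\sum_i\bigl(h_{D_i}(nP)-N(D_i,nP)\bigr)=o(n^2)\,.
\]
Each term of the last sum is bounded below. So, by Lemma~\ref{lem:heights},
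\begin{equation}\label{eq:counting}
N(D_i,nP)=\rho(D_i)n^2+o(n^2)\,.
\end{equation}
For $v$ over a prime $p\notin S$, Proposition~\ref{prop:integral} says that
$v_p(x_n)=\sum_ie_i\,i_v(D_i,nP)$. This gives the second formula. The $v$ with
$i_v(E,nP)\geq2$ contribute at most $2(N(E,nP)-N^1(E,nP))=o(n^2)$
to~$N(E,nP)$. At every other $v$ that divides~$x_n$, the point $nP$ meets
exactly one~$D_i$, with multiplicity~$1$, and then $v_p(x_n)=e_i$. Together
with~(\ref{eq:counting}) this gives the first formula, to which the primes in
$S$ contribute a bounded amount.

For part~3, note that for large $n$ every $e$ with $\lambda_e>0$ occurs as an
exponent in the factorisation of~$x_n$. We take one such $n$ for which $x_n$ is
a $d$th power, with $d\geq2$. Then $d$ divides $e_i$ whenever $\rho(D_i)>0$. By
Lemma~\ref{lem:heights}, the restriction of $D$ to $G$ is $\divisor(g)+dD'$,
with $g\in\calO(G)$ and $D'$ effective. We enlarge $K$ and $S$ so that this
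equality holds over~$\calO_S$. By Proposition~\ref{prop:integral},
$\ell_n=g(nP)$ has the required property.
\end{proof}

An integer $m$ is \emph{powerful} if no prime divides it exactly once. If also
$m\neq0$, then $\rad(m)\leq|m|^{1/2}$. Perfect powers are powerful. So part~1
and Section~\ref{sec:rank} give the following.

\begin{Corollary}\label{cor:shift}
Let $x$ be as in Theorem~\ref{thm:main}, with $\log|x_n|\gg n^2$, and let $c$
be a non-zero integer. Then $x_n+c$ is powerful for only finitely many
$n\geq0$. This applies to all sequences in Lemma~\ref{lem:growth}.
\end{Corollary}

For $c=0$ one needs to know the multiplicities of~$D$. A formula of the
type~(\ref{eq:theta}) provides them.

\begin{Corollary}\label{cor:theta}
Let $x$ be a sequence of non-zero integers of the form~(\ref{eq:theta}).
Suppose that $\Z w$ is Zariski dense in~$J$, and that $\Theta$ is non-zero and
reduced. Then $x$ is irreducible, $\lambda_1>0$, and $\lambda_e=0$ for
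$e\geq2$. In particular $x_n$ is powerful for only finitely many $n\geq0$.
\end{Corollary}
\begin{proof}
The $f_n$ are the values at $z+nw$ of the rational function
$\exp(2a)\theta(u+w)\theta(u-w)/\theta(u)^2$ on~$J$. As these points are dense,
$\C\otimes R$ is identified with a subring of~$\C(J)$. So $x$ is irreducible,
and we have a dominant rational map $\beta$ from $J$ to~$G_\C$ with
$\beta(u+w)=\beta(u)+P$. The locus where $\beta$ is not defined is a proper
closed subset stable under translation by~$w$, hence empty. So $\beta$ is a
surjective morphism and $G$ is proper.

Computing the divisor of $f$ on $J$ in two ways, we find that the second
difference of $\beta^*D-\Theta$ with respect to $w$ is zero. As $\Z$ acts freely,
through~$w$, on the prime divisors of~$J$, we get $\beta^*D=\Theta$. So $D$ is
non-zero and reduced. Since $\calO(G)$ consists of constants,
Lemma~\ref{lem:heights} gives $\lambda_1=\rho(D)>0$.
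\end{proof}

\begin{Remark}
The condition $\phi(0)\neq0$ in Theorem~\ref{thm:main} cannot be dropped, because
$(x_n^2)_n$ has finite rank if $x$ has. The set $S$ in part~2 is needed because
the same holds for $(2^{n^2}x_n)_n$. The sequence $x_n=(2n+1)^2+1$ shows that
Corollary~\ref{cor:shift} needs a growth condition.
\end{Remark}

\section{Heights of integral points, and truncation}\label{sec:truncation}

Here we prove Theorem~\ref{thm:truncation}. The tool is the following case, for
rational points only, of Conjecture~2.3 in~\cite{Voj}. That conjecture is proved
in~\cite[Theorem~A]{OAI}.

\begin{Theorem}[Vojta's inequality]\label{thm:vojta}
Let $V$ be a smooth projective variety over~$K$, with canonical divisor~$K_V$. Let
$\Delta$ be a reduced divisor on $V$ with simple normal crossings, $H$ a big
divisor, and $\eps>0$. Then there is a proper closed subset of $V$ outside of which
all $z\in V(K)$ satisfy
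\[
h_{K_V+\Delta}(z)\leq N^1(\Delta,z)+\eps h_H(z)+O(1)\,.
\]
\end{Theorem}

We treat the two cases of Theorem~\ref{thm:truncation} together. The complement of
$X^\circ$ in $X$ is a reduced divisor $C'+C''$, and we have a rational differential
form $\omega$ of top degree on~$X$, as follows. Let $\omega_G$ be a non-zero
invariant form of top degree on~$G$.
\begin{itemize}
\item For $X=\ol G$ we take $C'=\partial$, $C''=0$ and $\omega=\omega_G$.
\item For $X=\ol T$ we take $C'=\pi^*\partial$, $C''=T_0+T_\infty$ and
$\omega=\pi^*\omega_G\wedge ds/s$. This does not depend on the choice of~$s$,
because $\omega_G$ has top degree.
\end{itemize}
In both cases $C''$ is smooth, and $\divisor(\omega)=-C''$ on $X\setminus C'$. The
sequence $(z_n)_n$ is generic, and, with $H$ ample on~$X$,
\begin{equation}\label{eq:hypotheses}
N(C'+C'',z_n)=O(1)\,,\qquad h_{C'}(z_n)=O(n)\,,\qquad h_H(z_n)=O(n^2)\,.
\end{equation}
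The first estimate holds because $z_n$ is in $X^\circ(\calO_S)$. The second is
Lemma~\ref{lem:heights}. So is the third, for~$\ol G$. For $\ol T$ it then follows
from $h(x_n)=O(n^2)$, because $(\pi,\xi)$ is a birational map from $\ol T$ to
$\ol G\times\PP^1$ whose inverse is regular at the points~$(nP,x_n)$.

The divisor $E$ can be singular, and can meet the boundary badly. So let
$\mu\colon V\to X$ be a log resolution of $C'+C''+E$. Let $C$ be the reduced inverse
image of $C'+C''$, let $E'$ be the strict transform of~$E$, and let $F$ be the sum of
all exceptional prime divisors of~$\mu$. We claim that there are positive integers $a$
and $b$ with
\begin{equation}\label{eq:divisors}
\mu^*E\leq E'+aF\,,\qquad\divisor(\mu^*\omega)+C+b\,\mu^*C'\geq F\,.
\end{equation}
The first inequality is clear. We check the second at each prime divisor $\Gamma$
of~$V$. If $\mu(\Gamma)$ is contained in~$C'$, it holds for $b$ large. Suppose now that
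$\mu(\Gamma)$ is not contained in~$C'$. If $\Gamma$ is not exceptional, both sides have
multiplicity~$0$ along~$\Gamma$. If $\Gamma$ is exceptional and $\mu(\Gamma)$
meets~$X^\circ$, then $\mu^*\omega$ vanishes along~$\Gamma$, because $X^\circ$ is
smooth. If $\Gamma$ is exceptional and $\mu(\Gamma)$ is contained in~$C''$, then
$\Gamma$ is a component of~$C$, and $\mu^*\omega$ has no pole along $\Gamma$ because
$C''$ is smooth (\cite[Corollary~2.31]{KM}). This proves~(\ref{eq:divisors}).

For large $n$ the point $z_n$ has a unique lift $z_n'\in V(K)$, and $(z_n')_n$ is
generic. In particular it eventually avoids the supports of all divisors above. We apply
Theorem~\ref{thm:vojta} to $\Delta=C+E'$ and the big divisor~$\mu^*H$, for every
$\eps>0$. By~(\ref{eq:hypotheses}), $N^1(C,z_n')$ is bounded, and we get
\[
h_{K_V+C+E'}(z_n')\leq N^1(E',z_n')+o(n^2)\,.
\]
The second inequality of~(\ref{eq:divisors}), and $h_{C'}(z_n)=O(n)$, turn this into
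\[
h_F(z_n')+\bigl(h_{E'}(z_n')-N^1(E',z_n')\bigr)\leq o(n^2)\,.
\]
Both terms on the left are bounded below, so each of them is~$o(n^2)$. The first
inequality of~(\ref{eq:divisors}) now gives
\[
h_E(z_n)\leq h_{E'}(z_n')+a\,h_F(z_n')+O(1)\leq N^1(E',z_n')+o(n^2)
\leq N^1(E,z_n)+o(n^2)\,,
\]
where the last step uses $E'\leq\mu^*E$. Together with~(\ref{eq:trivial_bounds}) this
proves Theorem~\ref{thm:truncation}.\qed

\section{An example with genus 2: the Somos-6 sequence}\label{sec:example}

Let $(s_n)_{n\in\Z}$ be given by $s_0=\cdots=s_5=1$ and
\[
s_ns_{n+6}=s_{n+1}s_{n+5}+s_{n+2}s_{n+4}+s_{n+3}^2\,.
\]
The terms $s_6,\ldots,s_{16}$ are
\begin{equation}\label{eq:terms}
3,\ 5,\ 9,\ 23,\ 75,\ 421,\ 1103,\ 5047,\ 41783,\ 281527,\ 2534423\,.
\end{equation}
Fedorov and Hone~\cite{FH} solve this initial value problem explicitly. Their result is
a formula~(\ref{eq:theta}) for~$s_n$, in which $\theta$ is the Kleinian sigma function of
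the curve
\begin{equation}\label{eq:curve}
y^2=4X^5-233X^4+1624X^3-422X^2+36X-1\,.
\end{equation}
So $J$ is the jacobian of this curve, and $\Theta$ is a copy of the curve, hence reduced.
To apply Corollary~\ref{cor:theta} we must show that $\Z w$ is dense in~$J$. That follows
from the next two lemmas.

\begin{Lemma}
The complex abelian surface $J$ is simple.
\end{Lemma}
\begin{proof}
The inverses of the roots of the quintic in~(\ref{eq:curve}) are the roots of
\[
Q(u)=u^5-36u^4+422u^3-1624u^2+233u-4\,.
\]
It has no negative roots, and its values at $1$, $2$ and $4$ are $-1008$, $-3202$
and~$-6240$. So it has no rational root. Its factorisations into irreducibles modulo $3$
and $13$ are
\[
(u-1)(u^4+u^3+2u+1)\qquad\text{and}\qquad(u-3)(u-4)(u+4)(u^2+6u+1)\,.
\]
By the first, $Q$ is irreducible over~$\Q$. By the second, its Galois group contains a
transposition, so it is~$S_5$. Zarhin~\cite{Zar} proved that, in characteristic zero, the
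jacobian of a hyperelliptic curve given by a polynomial of degree $m\geq5$ with Galois
group $S_m$ has geometric endomorphism ring~$\Z$. Hence $J$ is simple.
\end{proof}

\begin{Lemma}
The point $w$ has infinite order in~$J$.
\end{Lemma}
\begin{proof}
Suppose not. Then $f_n=s_{n+1}s_{n-1}/s_n^2$ is periodic. Let $m$ be its least period.
There are $a$ and $b$ in $\Q^\times$ with $s_{n+m}=ab^ns_n$ for all~$n$. We compare the
primes $3$ and~$2$.

By~(\ref{eq:terms}), we have $s_{n+11}\equiv(-1)^ns_n$ modulo~$3$ for $0\leq n\leq5$. Both
sides are solutions of the recurrence, and each term of a solution is a Laurent polynomial
over $\Z$ in its six initial values~\cite{FZ}. So the congruence holds for all $n\geq0$, and
$3$ divides $s_n$ precisely when $n$ is $6$, $8$ or $10$ modulo~$11$. There are then
infinitely many $n$ with $s_n$ and $s_{n+m}$ both prime to~$3$, so $a$ and $b$ are $3$-adic
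units. Therefore the subset $\{6,8,10\}$ of $\Z/11\Z$ is stable under adding~$m$, and $11$
divides~$m$.

The recurrence defines a bijection $(u_0,\ldots,u_5)\mapsto(u_1,\ldots,u_6)$ of
$(1+2\Z_2)^6$. It and its inverse are given by Laurent polynomials over~$\Z$. If an iterate
fixes a point modulo~$2^j$, with $j\geq1$, then it permutes the lifts of that point modulo
$2^{j+1}$ by an affine transformation of~$\F_2^6$. The order of the affine group of $\F_2^6$
is prime to~$11$. By induction on~$j$, the sequence $(s_n)_n$ modulo~$2^j$, and hence also
$(f_n)_n$ modulo~$2^j$, has a period prime to~$11$. But for large $j$ the least period of
$(f_n)_n$ modulo $2^j$ is~$m$. This is a contradiction.
\end{proof}

Corollaries~\ref{cor:shift} and~\ref{cor:theta} now give the result announced in the
abstract.

\begin{Theorem}\label{thm:somos6}
For every integer~$c$, there are only finitely many $n\geq0$ such that $s_n+c$ is powerful.
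In particular, the Somos-6 sequence contains only finitely many perfect powers. More
precisely, there is a $\lambda>0$ such that the product of the primes that divide $s_n$
exactly once is $\exp(\lambda n^2+o(n^2))$.
\end{Theorem}

\section{Some remarks on what remains open}\label{sec:remarks}

\begin{Remark}
We give no numerical bound for the $n$ in Theorem~\ref{thm:somos6}. So we do not show that
$1$ and $9$ are the only perfect powers in the Somos-6 sequence. Even with explicit constants
in Theorem~\ref{thm:vojta}, one would still have to find the last $n$ for which $z_n'$ lies in
the exceptional subset.
\end{Remark}

\begin{Remark}
The recurrence~(\ref{eq:somos}) enters the proof of Theorem~\ref{thm:main} only through the
finiteness of the rank. The theorem therefore applies to the Somos-7 sequence, and to the
Gale--Robinson sequences of~\cite{FZ}, whenever these have finite rank. We have not proved
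that property here.
\end{Remark}

\begin{Remark}
Our method does not show that every late term of the Somos-6 sequence has a primitive prime
divisor. Theorem~\ref{thm:truncation}, applied to $D+\tau^{-j}D$, bounds the part of
$\gcd(s_n,s_{n-j})$ outside a finite set of primes by~$e^{o(n^2)}$, for each fixed $j\geq1$.
For primitive divisors one would need a bound that can be summed over all $j\leq n$.
\end{Remark}

\end{document}
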